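\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\ka}{K\"{a}hler}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}
\begin{document}

\title[Sharp estimates for conical K\"{a}hler-Ricci flow]{Sharp third order estimates and asymptotic expansions for conical K\"{a}hler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove pointwise third order and curvature estimates for conical \ka-Ricci flow along a simple normal crossing divisor, for all cone angles less than $2\pi$. They give Shen's $C^{2,\alpha}$-estimate at the endpoint exponent. We deduce them from a complete asymptotic expansion that is valid up to the crossings of the divisor. The results also hold for conical \ka-Einstein metrics.
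\end{abstract}

\maketitle

\section{Introduction}

The regularity of conic \ka\ metrics is well understood up to order $C^{2,\alpha}$. Let $2\pi\overline\beta$ be the largest cone angle and put
$$\kappa=\min\{1,\ \overline\beta^{-1}-1\}.$$
Donaldson \cite{Do} proved the Schauder estimate for $\alpha<\kappa$ along a smooth divisor. Guo and Song \cite{GS} extended it to normal crossings and to parabolic equations; see also \cite{dBE}. Nonlinear $C^{2,\alpha}$-estimates are proved in \cite{GP} \cite{Ti} for Monge-Amp\`ere equations and in \cite{CW} \cite{Sh2} for the flow. Calabi's third order estimate is available when $\overline\beta<\frac12$, see \cite{Br} \cite{LS}.

More is known when the divisor is smooth. Jeffres, Mazzeo and Rubinstein \cite{JMR} showed that conical \ka-Einstein metrics are then polyhomogeneous, and Yin and Zheng \cite{YZ} refined the expansion. The growth of the curvature in this case is studied in \cite{ADL} \cite{dB1}. For the flow, expansions were obtained on Riemann surfaces \cite{MRS} \cite{Y}. An extension of \cite{JMR} to normal crossings was announced in \cite{MR}, but we know of no proof of an expansion at a crossing. The recent papers \cite{dBS} \cite{dB2} treat crossings by methods that need no expansion. In this paper we prove such an expansion for the flow in every dimension, and derive sharp pointwise estimates from it.

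We first recall the setting of \cite{Sh1} \cite{Sh2}. Let $(M,\omega_0)$ be a compact \ka\ manifold of dimension $n$, let $D=\sum D_i$ be a simple normal crossing divisor with defining sections $S_i$, and let $\beta_i\in(0,1)$. For small $k>0$ consider
\begin{equation}\label{eq:flow}
\frac{\partial\omega}{\partial t}=-Ric(\omega)+2\pi\sum(1-\beta_i)[D_i],\qquad
\omega(0)=\omega^*=\omega_0+k\sum\ddb\|S_i\|^{2\beta_i}.
\end{equation}
One writes $\omega=\overline\omega_t+\ddb\varphi$, where $\overline\omega_t-\omega^*$ is $t$ times a fixed smooth closed form, and
$$\dot\varphi=\log\frac{\omega^n\prod\|S_i\|^{2-2\beta_i}}{\Omega}$$
for a smooth volume form $\Omega$. By \cite{Sh1}, the solution exists up to the time $T_0$ at which its class stops being \ka. On $[0,T]$, $T<T_0$, the function $\varphi$ is bounded and smooth off $D$, and
\begin{equation}\label{eq:lap}
A^{-1}\omega^*\le\omega\le A\omega^*.
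\end{equation}
Let $\nabla$ be the connection of $\omega^*$, and let $P_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0]$. The main theorem of \cite{Sh2} is the estimate
\begin{equation}\label{eq:morrey}
\iint_{P_r(x_0,t_0)}|\nabla\ddb\varphi|^2\,(\omega^*)^n\,dt\le C_\alpha r^{2n+2\alpha}\qquad\text{for every }\alpha<\kappa .
\end{equation}

Normalize $\|S_i\|\le1$, and let $d_1\le d_2$ be the two smallest of the numbers $\|S_i\|^{\beta_i}$, with $d_2=1$ if $D$ has one component. These are comparable to the distances to the two nearest components.

\begin{theorem}\label{thm:main}
For $0<\tau<T<T_0$ there is a constant $C$ such that on $(M\setminus D)\times[\tau,T]$
$$|\nabla\ddb\varphi|\le C\,d_1^{\,\kappa-1},\qquad |Rm(\omega)|\le C\,(d_1d_2)^{\kappa-1},\qquad |Ric(\omega)|\le C .$$
In particular \eqref{eq:morrey} holds with $\alpha=\kappa$ for all cylinders in $M\times[\tau,T]$.
\end{theorem}

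To state the expansion, take coordinates $(z_1,\dots,z_l,y)$, $y=(z_{l+1},\dots,z_n)$, in which $D=\{z_1\cdots z_l=0\}$. Put $\rho_i=|z_i|^{\beta_i}$ and $\theta_i=\arg z_i$. We use the frame
$$e_i=\frac{z_i}{\beta_i\rho_i}\frac{\partial}{\partial z_i}\quad(i\le l),\qquad e_q=\frac{\partial}{\partial z_q}\quad(q>l).$$
The letter $V$ denotes any of the commuting vector fields $\rho_i\partial_{\rho_i}$, $\partial_{\theta_i}$, $\partial_t$ and the real coordinate fields $\partial_y$, and $V^\mu$ denotes a product of them. A neighborhood of the origin is covered by the sector
$$\cS=\{0<\rho_1\le\dots\le\rho_l\le r_0,\ |y|\le r_0,\ t_0-r_0^2\le t\le t_0\}$$
and the sectors obtained by reordering the components. On $\cS$ we replace the $\rho_m$ by the coordinates $x_m=\rho_m/\rho_{m+1}\in(0,1]$, where $\rho_{l+1}=r_0$. Let $\Gamma_m$ be the set of nonnegative integer combinations of $1,\beta_1^{-1}-1,\dots,\beta_m^{-1}-1$.

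We call $f$ \emph{polyhomogeneous} on $\cS$ if all $V^\mu f$ are bounded and, for every $m\le l$ and $\gamma>0$,
\begin{equation}\label{eq:phg}
f=\sum_{\lambda\in\Gamma_m,\ \lambda<\gamma}\ \sum_{k\le k_\gamma}f_{\lambda k}\,x_m^\lambda(\log x_m)^k+f_\gamma .
\end{equation}
Here the $f_{\lambda k}$ are independent of $x_m$, all $V^\mu f_{\lambda k}$ are bounded, and $|V^\mu f_\gamma|\le C_{\mu,\epsilon}x_m^{\gamma-\epsilon}$ on all of $\cS$ for every $\epsilon>0$. Since the bounds are uniform in the other $x_j$, this is polyhomogeneity in the sense of Melrose \cite{Me} on the space where all corners $\{\rho_i=0,\ i\in I\}$ have been blown up.

\begin{theorem}\label{thm:phg}
For every point of $D$ and every $t_0\in(0,T_0)$ there is $r_0>0$ such that $\varphi$ and the components $\omega(e_j,\bar e_k)$ are polyhomogeneous on each sector.
\end{theorem}

\begin{corollary}\label{cor}
On $M\times[\tau,T]$ the components of $\ddb\varphi$ in the frames $e_j$ are $C^{\kappa,\kappa/2}$ for the conic distance. If $\overline\beta\le\frac12$, they are Lipschitz and the curvature is bounded. If $\overline\beta>\frac12$, then $Rm(\omega(t))\in L^p$ for all $p<2\overline\beta/(2\overline\beta-1)$, and in particular for $p=2$.

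These statements and both theorems also hold for any \ka-Einstein metric $\omega^*+\ddb\varphi$ on $M\setminus D$ with $\varphi$ bounded that satisfies \eqref{eq:lap}, such as those of \cite{GP}.
\end{corollary}

The proofs are local and use only \eqref{eq:lap}. Like the argument of \cite{Sh2}, they are interior in time, and we claim no uniformity as $\tau\to0$. In Section \ref{sec:ex} we construct local solutions which attain the third order bound, and others which attain the curvature bound at a crossing. So the curvature can blow up faster at a crossing than along a smooth divisor. For \ka-Einstein metrics along a smooth divisor, estimates of this kind follow from \cite{JMR} \cite{YZ} and are not new.

The paper is organized as follows. In Section \ref{sec:pre} we bound all derivatives $V^\mu$ of the metric. In Section \ref{sec:exp} we expand the solution along one stratum. This follows the bootstrap of \cite{JMR} \cite{YZ}, with the two-dimensional cone replaced by a product of cones, whose harmonic functions we describe as in \cite{dBE}. In Section \ref{sec:proof} we combine the strata by scaling and prove the main theorems.

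\section{Preliminaries}\label{sec:pre}

We work on $\mathbb C^n$ with $D=\{z_1\cdots z_l=0\}$. Of $\kappa$ we use only that $0<\kappa\le1$ and $\kappa\le\beta_i^{-1}-1$ for all $i$. Put
$$\psi=\sum\rho_i^2+|y|^2,\qquad\omega_\beta=\ddb\psi,\qquad B_r=\{\psi<r^2\},\qquad P_r=B_r\times(-r^2,0],$$
and $\rho=\min\rho_i$, with $\rho=1$ if $l=0$. Off $D$ the metric $\omega_\beta$ has the local \emph{flat coordinates} $\zeta_i=z_i^{\beta_i}$, $\zeta_q=z_q$, and the frame $e_j$ is unitary. In the local arguments $\nabla$ is the connection of $\omega_\beta$, and $C^\alpha$ refers to its parabolic distance. All equations and estimates are understood off $D$.

Let $H(w)$ be the matrix of $\ddb w$ in the frame $e_j$. A \emph{solution} is a bounded function $u$ on $P_1$, smooth off $D$, such that $H=H(u)$ satisfies
\begin{equation}\label{eq:local}
\dot u=\log\det H,\qquad A^{-1}I\le H\le AI .
\end{equation}
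We write $\omega=\ddb u$, with components $g_{j\bar k}$ in flat coordinates, and $L=\partial_t-g^{j\bar k}\partial_j\partial_{\bar k}$. Constants depend only on $n,\beta,A,\sup|u|$ and on the parameters of the statement at hand, such as a radius $r<1$ or an order of differentiation.

We will often \emph{rescale}. Let $X$ be a point of space-time and $I\subset\{1,\dots,l\}$, and obtain $X_I$ from $X$ by setting $z_i=0$ for $i\in I$. Suppose $s\le c(\beta)\rho_j(X)$ for all $j\le l$ outside $I$. In the coordinates $z_i$ ($i\in I$) and $\zeta_j-\zeta_j(X)$ ($j\notin I$), the cylinder of radius $s$ at $X_I$ is a standard cylinder with $|I|$ components. If it lies in $P_1$, a parabolic dilation turns $s^{-2}u$ into a solution with the same $A$. The entries of $H$ change only by factors $e^{\pm\sqrt{-1}\beta_j\theta_j}$ with $j\notin I$. The next lemma controls the size of the rescaled potential.

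\begin{lemma}\label{lem:norm}
There is $c=c(n,\beta)>0$ such that every solution satisfies $|u-f|\le C(n,\beta,A)$ on $P_c$ for some pluriharmonic function $f$ independent of $t$.
\end{lemma}
\begin{proof}
At $t=0$ the bounded functions $u$ and $A\psi-u$ extend plurisubharmonically across $D$. Hence $0\le\ddb u\le A\ddb\psi$ as currents, which bounds the mass of $\ddb u$. On a smaller Euclidean ball a closed positive $(1,1)$-current has a potential whose $L^1$-norm is controlled by its mass. Call this potential $u-f$. The mean value inequality for $u-f$ and for $A\psi-u+f$ bounds $|u-f|$ at $t=0$. Finally $|\dot u|\le n\log A$.
\end{proof}

The following barrier argument, a variant of the one in \cite{Je}, carries bounds from the regular part up to the divisor.

\begin{lemma}\label{lem:barrier}
Let $r\le1$ and $\delta,\sigma>0$. Suppose $Lv\le0$ and $v\le b+\delta$ on $P_r$, and $v\le b$ on $P_r\cap\{\rho\ge\sigma r\}$. Then $v\le b+C\sigma\delta$ on $P_{r/2}$, where $C=C(n,A)$.
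\end{lemma}
\begin{proof}
We may take $r=\delta=1$ and $b=0$. Let $\chi\ge0$ be a smooth function of $\psi$ and $t$ that vanishes on $P_{1/2}$ and equals $1$ outside $P_{3/4}$. Then $|L\chi|\le C_1$. Put
$$G=\chi+C_2\sigma\sum(1-\rho_i)-\epsilon\sum\log\rho_i .$$
We have $L\log\rho_i=0$ and $L(1-\rho_i)\ge(4A\rho_i)^{-1}$. So $LG>0$ on $\{\rho<\sigma\}$ if $C_2>4AC_1$. Also $v\le G$ outside $P_{3/4}$, on $\{\rho\ge\sigma\}$, and near $D$. The maximum principle gives $v\le G$, and we let $\epsilon\to0$.
\end{proof}

A H\"older estimate is the subject of \cite{Sh2}. We need it in a local form with uniform constants and only for some exponent, so we give a direct proof.

\begin{proposition}\label{prop:holder}
There is $\alpha=\alpha(n,\beta,A)\in(0,\kappa/2]$ such that for $r<1$ we have $\|H\|_{C^\alpha(P_r)}\le C$, and $|H_{i\bar k}|\le C\rho_i^\alpha$ on $P_r$ for $i\le l$, $k\ne i$.
\end{proposition}
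\begin{proof}
Differentiating \eqref{eq:local} in flat coordinates gives
\begin{equation}\label{eq:hess}
L\log\det H=0,\qquad Lg_{k\bar m}=-g^{i\bar j'}g^{i'\bar j}\,\partial_kg_{i\bar j}\,\partial_{\bar m}g_{i'\bar j'} .
\end{equation}
For a positive parallel $(1,1)$-form $\Theta$, independent of $t$, put
$$\cE_\Theta=\tr_\Theta\omega-n-\log\frac{\omega^n}{\Theta^n},\qquad J(r)=\inf_\Theta\sup_{P_r}\cE_\Theta .$$
A bound on $\cE_\Theta$ confines $\Theta$ to a compact set of positive forms, so the infimum is attained. For $\Theta$ in such a set, $\cE_\Theta$ is comparable to $|\omega-\Theta|^2$, and \eqref{eq:hess} gives $L\cE_\Theta\le-c|\nabla\omega|^2$.

We claim that $J(\vartheta)\le(1-\vartheta)J(1)$ for some $\vartheta=\vartheta(n,\beta,A)\in(0,1)$. If not, there are solutions $u_k$ with $J_k(1/k)>(1-1/k)J_k(1)$. Let $\Theta_k$ realize $J_k(1)=\epsilon_k^2>0$, and put
$$\eta_k=(\omega_k-\Theta_k)/\epsilon_k,\qquad F_k=\cE_{\Theta_k}/\epsilon_k^2\le1 .$$
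On compact subsets of $P_1\setminus D$ all derivatives of $\omega_k$ are bounded \cite{SW}. By \eqref{eq:hess}, the bounded forms $\eta_k$ solve linear homogeneous parabolic systems there, so their derivatives are bounded too. After passing to a subsequence, $\omega_k,\eta_k,F_k$ converge smoothly off $D$. The limits $\eta,F$ satisfy $F\le1$ and $LF\le-c|\nabla\eta|^2$ for the limiting operator.

Suppose first that $F<1$ at a point with $t=t_1<0$. Since $B_1\setminus D$ is connected, the strong maximum principle gives $F<1$ for all $t>t_1$. Fix $r\le\frac12$ with $r^2<-t_1$, and fix $\sigma$ with $C\sigma\le\frac12$ in Lemma \ref{lem:barrier}. For some $c'>0$ and large $k$ we have $F_k\le1-2c'$ on $P_r\cap\{\rho\ge\sigma r\}$. Hence $F_k\le1-c'$ on $P_{r/2}$, which contradicts the choice of $u_k$.

Otherwise $F\equiv1$. Then $\nabla\eta=0$, and $\partial_t\eta=0$ by \eqref{eq:hess}. Put $\Theta_k'=\Theta_k+\epsilon_k\eta$, so that $\omega_k-\Theta'_k=\epsilon_k(\eta_k-\eta)$. For large $k$ the forms $\Theta_k'$ lie in a compact set of positive forms. The subsolutions $\cE_{\Theta_k'}/\epsilon_k^2$ are uniformly bounded and tend to $0$ locally uniformly off $D$. By Lemma \ref{lem:barrier} they tend to $0$ uniformly on $P_{1/4}$. This is again a contradiction, and the claim is proved.

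Iteration gives $J(s)\le C(s/s')^{2\alpha}J(s')$ for $s<s'$. We choose one $\alpha$ that works for all subfamilies of the $\beta_i$. For $X\in P_r$ let $j(X,s)=\inf\sup|\omega-\Theta|$, where the supremum is over the cylinder of radius $s$ at $X$, and $\Theta$ ranges over the forms parallel on that cylinder. Remove from the scales $s\in(0,1-r)$ those comparable to $1-r$ or to some $\rho_i(X)$. At most $l+1$ intervals remain. On each of them the cylinders at $X$ are squeezed between standard cylinders of comparable radii at $X_I$, where $I=\{i:\rho_i(X)<s\}$. So $j(X,s)\le C(s/s')^\alpha j(X,s')$ within each interval. The removed intervals have bounded ratio and $j$ is monotone, so $j(X,s)\le Cs^\alpha$.

The holonomy around $\{z_i=0\}$ multiplies $e_i$ by $e^{\pm2\pi\sqrt{-1}\beta_i}\neq1$ and fixes the other $e_k$. So for $s>2\rho_i(X)$ a parallel form has $\Theta_{i\bar k}=0$ for $k\ne i$. This gives $|H_{i\bar k}|\le C\rho_i^\alpha$.

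The diagonal entries of a parallel form, and its entries with both indices larger than $l$, are constant. So these entries of $H$ are $C^\alpha$. For any other entry $H_{i\bar k}$, let $s'$ be the least of the $\rho_j(X)$ with $j\in\{i,k\}$, $j\le l$. If $s\ge cs'$, the entry is $O(s^\alpha)$ on the cylinder of radius $s$. If $s<cs'$, then $\Theta_{i\bar k}$ has constant modulus $O(s'^\alpha)$, and its argument varies by $O(s/s')$. In both cases the oscillation of $H_{i\bar k}$ is $O(s^\alpha)$.
\end{proof}

Put $\|w\|_{2+\alpha}=\sup(|w|+|\nabla w|)+\|\dot w\|_{C^\alpha}+\|H(w)\|_{C^\alpha}$, and let $C^{2+\alpha}$ be the corresponding space. We use the following linear estimate.

\begin{theorem}[{Guo-Song \cite[Theorems 1.2 and 1.4]{GS}}]\label{thm:GS}
Let $0<\alpha<\kappa$. Let $\omega$ be a family of \ka\ metrics on $P_1\setminus D$ whose matrix satisfies $A^{-1}I\le H\le AI$ and $\|H\|_{C^\alpha}\le A$, with $H_{i\bar k}=0$ on $\{z_i=0\}$ for $k\neq i$. For $f\in C^\alpha$ and continuous boundary values, the Dirichlet problem for $Lw=f$ has a unique solution, continuous on $\overline{P_1}$, and for $r<1$
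$$\|w\|_{2+\alpha;P_r}\le C\big(\sup|w|+\|f\|_{C^\alpha}\big).$$
The same holds for the elliptic equation on $B_1$.
\end{theorem}

The constant depends on $\omega$ only through $A$, because for $w\in C^{2+\alpha}$ the estimate follows from the flat case by freezing coefficients. The maximum principle with the barrier $\epsilon\sum\log\rho_i$ shows that the estimate applies to every continuous $w$ that is smooth off $D$ and solves $Lw=f$ there.

\begin{proposition}\label{prop:conormal}
For all $\mu$ and $r<1$ we have $\|V^\mu u\|_{2+\alpha;P_r}\le C$. Consequently $\|V^\mu H\|_{C^\alpha(P_r)}\le C$.
\end{proposition}
\begin{proof}
The Laplacian of $u$ in the single variable $z_k$ is bounded if $k>l$, and is $O(|z_k|^{2\beta_k-2})$ if $k\le l$. In both cases it lies in $L^p$ for some $p>1$. Also $u$ and $\dot u$ are bounded, so $u$ is H\"older continuous across $D$. Since $Lu=\log\det H-n\in C^\alpha$, Theorem \ref{thm:GS} gives the case $\mu=0$.

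Next, if $w\in C^{2+\alpha}$, then $Vw$ is continuous across $D$. For $V=\partial_t$ this is part of the definition. In the variable $z_k$ the Laplacian of $w$ is bounded, away from $z_k=0$ if $k\le l$. So $w$ is uniformly $C^{1,1/2}$ in $z_k$ there. Interpolating with the uniform continuity of $w$ shows that $\partial w/\partial z_k$ is uniformly continuous there. Near $z_k=0$ we have $|z_k\,\partial w/\partial z_k|\le C\rho_k$. This proves the continuity.

Let $Z_i=\rho_ie_i=\beta_i^{-1}z_i\partial_{z_i}$ for $i\le l$, and $Z_q=e_q$ for $q>l$. These fields commute with every $V$. The matrix $G(w)=(Z_j\bar Z_kw)$ equals $\varrho H(w)\varrho$, where $\varrho=\operatorname{diag}(\rho_1,\dots,\rho_l,1,\dots,1)$. Equation \eqref{eq:local} reads
$$\dot u=\log\det G(u)-2\sum\log\rho_i ,$$
and $V\log\rho_i$ is constant. Apply $V^\mu$, $|\mu|\ge1$, and note that $G(u)^{-1}G(w)$ is conjugate by $\varrho$ to $H^{-1}H(w)$. We find that $LV^\mu u$ is a polynomial in the entries of $H^{-1}$ and of the $H(V^\nu u)$ with $|\nu|<|\mu|$. By induction it is $C^\alpha$, and $V^\mu u$ is continuous. Theorem \ref{thm:GS} completes the induction. Each entry of $V^\mu H$ is a linear combination of entries of the $H(V^\nu u)$, which gives the last statement.
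\end{proof}

\section{Expansion along a stratum}\label{sec:exp}

Let $l\ge1$. We expand a solution along $\{z_1=\dots=z_l=0\}$. Put
$$R=\Big(\sum\rho_i^2\Big)^{1/2},\qquad E=\sum\rho_i\partial_{\rho_i},\qquad p=(y,t),\qquad\Gamma=\Gamma_l .$$
All bounds in this section hold on $P_r$ for every $r<1$. We write $f=O(R^{\gamma-})$ if $|f|\le C_\epsilon R^{\gamma-\epsilon}$ for every $\epsilon>0$. We call $f$ \emph{conormal} if all $V^\mu f$ are bounded. We call it \emph{expandable to order $\gamma$} if
$$f=\sum_{\lambda\in\Gamma,\ \lambda<\gamma}\ \sum_{k\le k_\gamma}f_{\lambda k}R^\lambda(\log R)^k+O(R^{\gamma-}),$$
with $f_{\lambda k}$ bounded and $Ef_{\lambda k}=0$.

\begin{lemma}\label{lem:calc}
Let $f$ be conormal and $\gamma>0$.
\begin{enumerate}
\item If $f=O(R^{\gamma-})$, then $V^\mu f=O(R^{\gamma-})$ for all $\mu$.
\item $f$ is expandable to order $\gamma$ if and only if $Q(E)f=O(R^{\gamma-})$ for some monic polynomial $Q$ with roots in $\Gamma$. In that case the coefficients are conormal, and all $V^\mu$-derivatives of the remainder are $O(R^{\gamma-})$.
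\item Expandability to order $\gamma$ is preserved by products and by composition with smooth functions. If $K=O(R^\delta)$, $\delta>0$, is expandable to order $\gamma$, and $\Phi(p,K)=O(|K|^2)$ is smooth, then $\Phi(p,K)$ is expandable to order $\gamma+\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On an orbit segment of $V$ of fixed length, $R$ changes by a bounded factor. Apply there the inequality $|F'|\le C_j\|F\|_{C^0}^{1-1/j}\|F\|_{C^j}^{1/j}$ with $j$ large, and iterate.

(2) Suppose $f$ is expandable with remainder $f_1$. All $E^jf_1$ are $O(R^{0-})$, so the same interpolation along $E$ gives $E^jf_1=O(R^{\gamma-})$. Choose $Q$ to annihilate the finite sum.

Conversely, let $Q(E)f=O(R^{\gamma-})$. A factor $E-\lambda$ with $\lambda\ge\gamma$ can be dropped, by integrating inward from a fixed value of $R$. For $\lambda<\gamma$ the operator
$$F\mapsto\int_{-\infty}^0e^{-\lambda s}F\circ e^{sE}\,ds$$
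is a right inverse of $E-\lambda$. It commutes with every $V$ and preserves the bound $O(R^{\gamma-})$. Applying these operators to $Q(E)f$ and using (1), we get $f_1$ with $V^\mu f_1=O(R^{\gamma-})$ and $Q(E)(f-f_1)=0$. So $f-f_1$ is a finite sum of the required form. Its coefficients are determined by the $E^j(f-f_1)$ on a fixed shell around the stratum, so they are conormal.

(3) A bounded function has no logarithmic term with $\lambda=0$. Use Taylor's formula about the term with $\lambda=0$. In the last statement, every product that contains the remainder of $K$ contains another factor $O(R^{\delta-})$.
\end{proof}

We split $H(w)$ into the blocks $H_{NN},H_{NT},H_{TT}$, where $N$ stands for indices $\le l$ and $T$ for indices $>l$. Then
\begin{equation}\label{eq:comm}
\begin{gathered}
H_{NN}(Ew)=(E+2)H_{NN}(w),\qquad H_{NT}(Ew)=(E+1)H_{NT}(w),\\ H_{TT}(Ew)=EH_{TT}(w).
\end{gathered}
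\end{equation}
By Section \ref{sec:pre}, the restrictions $u_0(p)$ and $H^0(p)$ of $u$ and $H$ to $R=0$ are smooth. Moreover
$$H^0=\operatorname{diag}(a_1,\dots,a_l)\oplus H_{TT}(u_0),\qquad K:=H-H^0=O(R^\alpha).$$
Let $\Delta_pw=\sum_{i\le l}a_i(p)^{-1}H_{i\bar i}(w)$, and let $\Delta_Tw$ be the trace of $H_{TT}(w)$ with respect to $H_{TT}(u_0)$. Subtracting $\dot u_0=\log\det H^0$ from \eqref{eq:local}, we get
\begin{equation}\label{eq:normal}
\Delta_pu-l=(\partial_t-\Delta_T)(u-u_0)+\Phi(p,K),
\end{equation}
where, with $K'=(H^0)^{-1}K$,
$$\Phi=\tr K'-\log\det(I+K')=\tfrac12\tr(K'^2)+O(|K|^3).$$

Let $\cX$ be the space of $w$ with $V^\mu w\in C^{2+\alpha}(P_r)$ for all $\mu$ and $r<1$. A \emph{monomial} is a function
$$\phi=\prod_{i\le l}\rho_i^{|k_i|/\beta_i+2m_i}e^{\sqrt{-1}k_i\theta_i},\qquad k_i\in\mathbb Z,\quad m_i\in\mathbb Z_{\ge0}.$$
Its \emph{weight} is $\nu=\sum(|k_i|+2m_i)$, and its degree of homogeneity is $\nu+\sum|k_i|(\beta_i^{-1}-1)$. If $c(p)$ is smooth, then $c\phi\in\cX$. We have $H_{NN}(c\phi)=0$ if $\nu\le1$, and $H_{NT}(c\phi)=0$ if $\nu=0$. Hence every nonzero entry of $H(c\phi)$ is homogeneous with degree in $\Gamma$.

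\begin{lemma}\label{lem:linear}
Let $\gamma>0$ and $w\in\cX$, and suppose $\Delta_pw=O(R^{\gamma-})$. Then $w=h+w_1$, where $h=\sum c_\phi(p)\phi$ is a sum over monomials of degree less than $\gamma+2$, the $c_\phi$ are smooth, $\Delta_ph=0$, and
$$w_1=O(R^{\gamma+2-}),\qquad H_{NT}(w_1)=O(R^{\gamma+1-}),\qquad H_{NN}(w_1)=O(R^{\gamma-}).$$
\end{lemma}
\begin{proof}
Fix $p$. After multiplying each $\rho_i$ by a constant, we may assume that $\Delta=\Delta_p$ is the Laplacian of the standard cone $\mathbb C^l$. Let $\Sigma=\{R=1\}$, so that $4R^2\Delta=E^2+(2l-2)E+\Delta_\Sigma$.

The span of the monomials is preserved by $\Delta$ and by multiplication by $R^2$. If $Y$ is harmonic and homogeneous of degree $\lambda$, then
$$\Delta(R^{2j}Y)=j(j+\lambda+l-1)R^{2j-2}Y .$$
By induction on the weight, every monomial is therefore a sum of terms $R^{2j}Y$ with $Y$ homogeneous, harmonic and in this span. The monomials span a dense subspace of $L^2(\Sigma)$, by Fourier series and the Weierstrass theorem. Green's formula holds on $\Sigma$ for functions with bounded gradient and Laplacian, since $D$ has real codimension two. So $L^2(\Sigma)$ has an orthonormal basis of such functions $Y$, with $\Delta_\Sigma Y=-\lambda(\lambda+2l-2)Y$.

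Choose $\sigma\in(2,\gamma+2)$ so that no degree lies in $[\sigma,\gamma+2)$. Let $w_Y(r)$ and $F_Y(r)$ be the coefficients of $w$ and of $4R^2\Delta w$ on $\{R=r\}$. Then
$$(E+\lambda+2l-2)(E-\lambda)w_Y=F_Y,\qquad\|(F_Y(r))_Y\|_{\ell^2}\le Cr^\sigma .$$
Put $G_Y=(E-\lambda)w_Y$. Since $w$ is bounded and $|Ew|\le CR$, we have $r^{\lambda+2l-2}G_Y\to0$ as $r\to0$. Thus
$$G_Y(r)=\int_0^r(s/r)^{\lambda+2l-2}F_Y(s)\frac{ds}s,\qquad\|(G_Y(r))_Y\|_{\ell^2}\le Cr^\sigma .$$
For the finitely many $Y$ with $\lambda<\sigma$, this gives $w_Y=c_Yr^\lambda+O(r^\sigma)$ with $c_Y$ bounded. For the others $\lambda\ge\gamma+2$, and for a fixed small $r_1$
$$w_Y(r)=(r/r_1)^\lambda w_Y(r_1)-\int_r^{r_1}(r/s)^\lambda G_Y(s)\frac{ds}s .$$
By Minkowski's inequality these coefficients have $\ell^2$-norm $O(r^\sigma)$. So with $h=\sum_{\lambda<\sigma}c_YY$, the function $w_1=w-h$ has $L^2$-mean $O(r^\sigma)$ on $\{R<2r\}$.

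In the coordinates $\rho_ie^{\sqrt{-1}\theta_i}$ the operator $\Delta$ is uniformly elliptic and in divergence form. The local boundedness theorem \cite[Theorem 8.17]{GT} gives $|w_1|\le CR^\sigma$, uniformly in $p$. As $h$ does not depend on $\sigma$, we get $w_1=O(R^{\gamma+2-})$.

Thus $w$ is expandable to order $\gamma+2$. By Lemma \ref{lem:calc}(2) and the linear independence of the monomials, the $c_\phi$ are smooth. So $w_1\in\cX$.

The function $f=\Delta_pw_1=\Delta_pw$ is bounded in $C^\alpha$. Hence $[f]_{C^{\alpha'}}\le C\sup|f|^{1-\alpha'/\alpha}$ on $\{R<2r\}$ for $\alpha'<\alpha$. Given $\epsilon>0$, we choose $\alpha'$ so small that the scale invariant $C^{\alpha'}$-norm of $f$ on this ball is $O(r^{\gamma-\epsilon})$. The elliptic case of Theorem \ref{thm:GS}, on this ball in $\mathbb C^l$, gives $H_{NN}(w_1)=O(R^{\gamma-})$ and $e_iw_1=O(R^{\gamma+1-})$ for $i\le l$. Since $e_iw_1$ is conormal, Lemma \ref{lem:calc}(1) gives the bound on $H_{NT}(w_1)$.
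\end{proof}

\begin{proposition}\label{prop:stratum}
For every $\gamma$ there is a monic polynomial $Q$ with roots in $\Gamma$, depending only on $n,\beta,A,\gamma$, such that $Q(E)u$ and $Q(E)H$ are $O(R^{\gamma-})$.
\end{proposition}
\begin{proof}
We show by induction on $\gamma\in\{\alpha,2\alpha,\dots\}$ that $H$ is expandable to order $\gamma$ and $u$ to order $\gamma+\alpha$. For $\gamma=\alpha$ this holds because $K=O(R^\alpha)$, $u-u_0=O(R)$ and $2\alpha\le1$.

Assume it for $\gamma$, and put $\gamma'=\gamma+\alpha$. By Lemma \ref{lem:calc}, the right side of \eqref{eq:normal} is expandable to order $\gamma'$. So $Q(E)\Delta_pu=O(R^{\gamma'-})$ for some $Q$. By \eqref{eq:comm}, the function $w=Q(E-2)u\in\cX$ satisfies $\Delta_pw=O(R^{\gamma'-})$. Lemma \ref{lem:linear} and \eqref{eq:comm} give
\begin{align*}
Q(E-2)u&=h+O(R^{\gamma'+2-}),\\
Q(E-1)H_{NT}&=H_{NT}(h)+O(R^{\gamma'+1-}),\\
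Q(E)H_{NN}&=H_{NN}(h)+O(R^{\gamma'-}).
\end{align*}
The terms involving $h$ are sums of homogeneous functions with degrees in $\Gamma$. By Lemma \ref{lem:calc}(2), $u$ and $H_{TT}$ are expandable to order $\gamma'+2$, and $H_{NT}$ and $H_{NN}$ to order $\gamma'$. This completes the induction. At each step the powers of $\log R$ are bounded in terms of $n,\beta,\alpha$ and $\gamma$ alone, so $Q$ can be chosen independently of $u$.
\end{proof}

For the endpoint exponent we must identify the first terms and rule out logarithms in them.

\begin{proposition}\label{prop:first}
There are smooth functions $b_i(p)$ such that
$$u=u_0+\sum_{i\le l}\big(a_i\rho_i^2+2\re(b_iz_i)\big)+v,\qquad|V^\mu v|\le C_\mu R^{2+2\kappa}\ \text{ for all }\mu .$$
\end{proposition}
\begin{proof}
Suppose that $K=O(R^{\delta-})$ and $u-u_0=O(R^{2\delta-})$ for some $\delta\le\kappa$. This is true for $\delta=\alpha$. By \eqref{eq:normal}, the function $w=u-u_0-\sum a_i\rho_i^2$ satisfies $\Delta_pw=O(R^{2\delta-})$. Write $w=h+v$ as in Lemma \ref{lem:linear}.

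The only monomials of degree less than $2+2\kappa$ are among $1,z_i,\bar z_i,\rho_i^2$. Since $w$ and $H_{NN}(w)$ vanish at $R=0$, the monomials $1$ and $\rho_i^2$ do not occur in $h$. So $h=\sum2\re(b_iz_i)$. It follows that $u-u_0=O(R^{1+\kappa})$ and $K=O(R^\kappa)+O(R^{2\delta-})$. Thus our supposition holds with $\delta$ replaced by $\min\{2\delta,\kappa\}$.

After finitely many steps $\delta=\kappa$. Then $v=O(R^{2+2\kappa-})$, $K_{NN}=O(R^{2\kappa-})$, $K_{TT}=O(R^{1+\kappa})$, and for $i\le l<q$
$$K_{i\bar q}=\frac{z_i}{\beta_i\rho_i}\,\partial_{\bar q}b_i+\rho_i\,\partial_{\bar q}a_i+O(R^{1+2\kappa-}).$$
Since $H^0$ is block diagonal with diagonal normal block, $\Phi$ equals a linear combination of the products $K_{i\bar q}\overline{K_{i\bar q'}}$, with the same $i$ in both factors, plus $O(R^{3\kappa-})$. So \eqref{eq:normal} becomes
$$\Delta_pv=\sum_{i\le l}\Big(c_i\frac{|z_i|^2}{\rho_i^2}+\re(c_i'z_i)+c_i''\rho_i^2\Big)+O(R^{3\kappa-}),$$
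with smooth coefficients depending on $p$. We have
$$H_{i\bar i}(|z_i|^2)=\frac{|z_i|^2}{\beta_i^2\rho_i^2},\qquad H_{i\bar i}(z_i\rho_i^2)=(1+\beta_i^{-1})z_i,\qquad H_{i\bar i}(\rho_i^4)=4\rho_i^2 .$$
Hence some combination $v_1\in\cX$ of $|z_i|^2$, $z_i\rho_i^2$, $\bar z_i\rho_i^2$ and $\rho_i^4$, with smooth coefficients, satisfies $\Delta_p(v-v_1)=O(R^{3\kappa-})$. Each of these functions has degree at least $2+2\kappa$.

By Lemma \ref{lem:linear}, $v-v_1=h'+O(R^{2+3\kappa-})$. Because $v-v_1=O(R^{2+2\kappa-})$, all monomials in $h'$ have degree at least $2+2\kappa$. The bounds on $V^\mu v$ now follow from the explicit form of $v_1+h'$ and from Lemma \ref{lem:calc}(1).
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first prove a local theorem. Let $\cS$ be the sector with $t_0=0$ and $r_0=1/(4\sqrt n)$, so that $\cS\subset P_{1/2}$. On $\cS$ we have $\rho_m=r_0x_m\cdots x_l$ and
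$$E_m:=x_m\partial_{x_m}=\sum_{i\le m}\rho_i\partial_{\rho_i}.$$

\begin{theorem}\label{thm:local}
For every solution, $u$ and $H$ are polyhomogeneous on $\cS$ with uniform bounds. Moreover, on $\cS$, for $k\ge1$ and all indices $i,j$,
\begin{gather*}
|\nabla^k\omega|\le C_k\rho_1^{\kappa-k},\qquad|dH_{i\bar j}|\le C\rho_1^{\kappa-1},\\
|Rm(\omega)|\le C(\rho_1\rho_2)^{\kappa-1},\qquad|\partial_t\omega|=|Ric(\omega)|\le C,
\end{gather*}
where $d$ is the spatial differential.
\end{theorem}

Lemma \ref{lem:calc} holds on $\cS$, with the same proof, when $(R,E,\Gamma)$ is replaced by $(x_m,E_m,\Gamma_m)$. For the interpolation one uses $E_1,\dots,E_l$ in place of the fields $\rho_i\partial_{\rho_i}$. In particular the polyhomogeneous functions form an algebra that contains the $x_m$ and is closed under the fields $V$ and under composition with smooth functions. The next lemma lets us estimate such a function one face at a time.

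\begin{lemma}\label{lem:face}
Let $f$ be polyhomogeneous on $\cS$ and let $\sigma_1,\dots,\sigma_l\ge0$. Suppose that for each $m$, and each fixed value of the other variables, $f=O(x_m^{\sigma_m})$ as $x_m\to0$. Then $|f|\le C\prod x_m^{\sigma_m}$, where $C$ depends only on the $\sigma_m$ and on the data and bounds in \eqref{eq:phg}.
\end{lemma}
\begin{proof}
Let $\gamma=l(1+\max\sigma_m)$. The hypothesis forces $f_{\lambda k}=0$ in \eqref{eq:phg} if $\lambda<\sigma_m$, and also if $\lambda=\sigma_m$ and $k>0$. So there is a monic polynomial $Q_m$ with $|V^\mu Q_m(E_m)f|\le Cx_m^\gamma$, whose roots are at least $\sigma_m$, the root $\sigma_m$ being at most simple. For a function $F$ of $x_m\in(0,1]$, variation of constants from $x_m=1$ gives
$$\sup x_m^{-\sigma_m}|F|\le C\sum_{j<\deg Q_m}|E_m^jF(1)|+C\sup x_m^{-\sigma_m-1}|Q_m(E_m)F| .$$
Apply this in each variable in turn. It bounds $\prod x_m^{-\sigma_m}|f|$ by a finite sum of terms
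$$C\sup_{\cS}\ \prod_{m\in I}x_m^{-\sigma_m-1}\ \Big|V^\mu\prod_{m\in I}Q_m(E_m)f\Big|,\qquad I\subset\{1,\dots,l\}.$$
If $I$ is empty, this is bounded because $V^\mu f$ is. Otherwise the last factor is at most $C\min_{m\in I}x_m^\gamma\le C\prod_{m\in I}x_m^{\gamma/l}$, so the term is again bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Proposition \ref{prop:conormal}, all $V^\mu u$ and $V^\mu H$ are bounded on $\cS$. This includes the bound on $\partial_t\omega=-Ric(\omega)$.

\emph{Step 1: the expansion.} Fix $m$ and $\gamma$, and let $X\in\cS$. Rescale at $X_I$, where $I=\{1,\dots,m\}$, by the scale $s=c\rho_{m+1}(X)$. If $c=c(n,\beta)$ is small, Lemma \ref{lem:norm} gives $u=s^2\tilde u+f$ on the rescaled cylinder. Here $\tilde u$ is a solution with $m$ components, with the same $A$ and with $|\tilde u|\le C$. The function $f$ is pluriharmonic and $|f|\le C$.

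In the new coordinates $E_m$ is the field $E$ of Section \ref{sec:exp}, and $R(X)\le Cx_m(X)$. The matrices $H$ and $H(\tilde u)$ differ by unimodular factors that $E_m$ annihilates. Take $Q$ from Proposition \ref{prop:stratum}. Enlarge it so that it vanishes at all numbers $\sum_{i\le m}j_i/\beta_i<\gamma$ with integers $j_i\ge0$. Then $Q(E)f=O(R^\gamma)$ by Taylor's formula. So if $x_m(X)$ is small, we have at $X$
$$|Q(E_m)u|+|Q(E_m)H|\le C_\epsilon x_m^{\gamma-\epsilon}.$$
Neither $Q$ nor $C_\epsilon$ depends on $X$. If $x_m(X)$ is not small, the inequality follows from the bounds on $V^\mu u$ and $V^\mu H$. By Lemma \ref{lem:calc}(2), $u$ and $H$ are polyhomogeneous. Hence so is $H^{-1}$.

\emph{Step 2: the order at one face.} Fix $m$ and all variables except $x_m$, and let $x_m\to0$. In the chart of Step 1 the point moves along a ray on which $\rho_1,\dots,\rho_m$ and $R$ are all comparable to $x_m$. We apply Proposition \ref{prop:first} in this chart and differentiate in flat coordinates. Call the indices $1,\dots,m$ normal. Then:
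\begin{itemize}
\item $u_0+\sum a_i|\zeta_i|^2$ is smooth;
\item a derivative of $v$ with $j$ normal indices is $O(R^{2+2\kappa-j})$;
\item a derivative of $b_iz_i=b_i\zeta_i^{1/\beta_i}$ with $j$ normal indices is $O(R^{1+\kappa-j})$, and it vanishes if one of these is antiholomorphic. The conjugate statement holds for $\bar b_i\bar z_i$.
\end{itemize}
Every component of $\nabla^k\omega$ has at least one index of each type, so $\nabla^k\omega=O(R^{\kappa-k})$. Likewise $H-H^0$ and its $V$-derivatives are $O(R^\kappa)$ on the ray, so $dH_{i\bar j}=O(R^{\kappa-1})$. From
$$Rm_{i\bar ji'\bar j'}=-u_{i\bar ji'\bar j'}+g^{k\bar k'}u_{ii'\bar k'}u_{\bar j\bar j'k}$$
we get $Rm=O(R^{2\kappa-2})$.

For $m=1$ this can be improved. Suppose one of the four indices $i,j,i',j'$ is not normal. Then the fourth derivative is $O(R^{\kappa-1})$. In the quadratic term one third derivative is bounded and the other is $O(R^{\kappa-1})$. So all components except possibly $Rm_{1\bar11\bar1}$ are $O(R^{\kappa-1})$. The same then holds for $Rm_{1\bar11\bar1}$, because $Ric_{1\bar1}=g^{i\bar j}Rm_{1\bar1i\bar j}$ is bounded and $g^{1\bar1}\ge A^{-1}$.

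\emph{Step 3: the estimates.} Consider the components of $\rho_1^k\nabla^k\omega$, $\rho_1\,dH_{i\bar j}$ and $\rho_1^2Rm$ in the frame $e_j$. They are polynomials in the $x_m$ and in the entries of $V^\mu H$ and $H^{-1}$, so they are polyhomogeneous.

By Step 2, Lemma \ref{lem:face} applies to the first two with all $\sigma_m=\kappa$. They are therefore bounded by $C(x_1\cdots x_l)^\kappa\le C\rho_1^\kappa$. It applies to the third with $\sigma_1=1+\kappa$ and $\sigma_m=2\kappa$ for $m\ge2$. This gives
$$\rho_1^2|Rm|\le Cx_1^{1+\kappa}\rho_2^{2\kappa}=C\rho_1^{1+\kappa}\rho_2^{\kappa-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:phg}]
Away from $D$ the interior estimates of \cite{SW} apply. Near a point of $D$ write $\overline\omega_t=\ddb\Psi$, where $\Psi=\psi_0+\sum\psi_i\rho_i^2$ and the $\psi_j$ are smooth in $(z,t)$. By the equation for $\varphi$, the function
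$$F=\partial_t(\Psi+\varphi)-\log\frac{\omega^n}{\omega_\beta^n}$$
is smooth across $D$. By \eqref{eq:flow} it is pluriharmonic. So, by \eqref{eq:lap}, $u=\Psi+\varphi-\int_0^tF\,dt$ becomes a solution after a translation in time and a dilation. One scale serves for all $t_0\in[\tau,T]$.

Smooth functions of $(z,t)$ are polyhomogeneous by Taylor's formula, and so are the $\rho_i^2$. Theorem \ref{thm:phg} therefore follows from Theorem \ref{thm:local}. So do the bounds on $Rm$ and $Ric$, since finitely many sectors cover a neighborhood of $D$.

The entries of $H(\Psi)$ are sums of smooth functions times products of the factors $\rho_i$, $z_i/\rho_i$ and $\bar z_i/\rho_i$. These factors have gradient $O(\rho^{\kappa-1})$, and the off-diagonal entries in row $i\le l$ are $O(\rho_i^\kappa)$. Hence $dH(\Psi)$ and the $\omega_\beta$-covariant derivative of $\overline\omega_t$ are $O(\rho^{\kappa-1})$. Taking $t=0$, we see that the connections of $\omega^*$ and $\omega_\beta$ differ by $O(\rho^{\kappa-1})$. Together with Theorem \ref{thm:local}, this gives $|\nabla\ddb\varphi|\le Cd_1^{\kappa-1}$.

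Finally, since $-2<2\kappa-2\le0$, the integral of $\rho_i^{2\kappa-2}$ over any ball of radius $r$ is at most $Cr^{2n-2+2\kappa}$. This is \eqref{eq:morrey} with $\alpha=\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have shown that $|dH(\varphi)|\le C\rho^{\kappa-1}$ and $|\partial_tH(\varphi)|\le C$. Given two points at distance $r$, move each of them by increasing every $\rho_i$ by $r$. This changes $H(\varphi)$ by at most $C\int_0^rs^{\kappa-1}ds\le Cr^\kappa$. The new points are joined by a path of length at most $Cr$ in $\{\rho\ge r\}$, along which $H(\varphi)$ again changes by at most $Cr^\kappa$. This proves the H\"older estimate.

The curvature statements follow from Theorem \ref{thm:main}, because $(\rho_i\rho_j)^{p(\kappa-1)}$ is integrable for $i\ne j$ when $p(1-\kappa)<2$.

If $Ric(\omega)=\lambda\omega$ off $D$, put $w=\Psi+\varphi$ locally, with $\Psi$ the potential of $\omega^*$. Then $F=\log\det H(w)+\lambda w$ is bounded and pluriharmonic off $D$, hence smooth. For small $|t|$ the function
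$$u=(1-\lambda t)w+tF+n\int_0^t\log(1-\lambda s)\,ds$$
satisfies \eqref{eq:local}, and the same proofs apply at $t=0$.
\end{proof}

\section{Sharpness}\label{sec:ex}

If $\kappa=1$, an estimate \eqref{eq:morrey} with $\alpha>\kappa$ would force $\nabla\ddb\varphi=0$. For larger cone angles we have the following local examples.

\begin{proposition}
Let $n=2$, $\frac12<\beta<1$ and $\kappa=\beta^{-1}-1$.
\begin{enumerate}
\item For $l=1$ and $\beta_1=\beta$ there is a solution with $|\nabla\omega|\ge c\rho_1^{\kappa-1}$, whose matrix $H$ is not $C^{\alpha'}$ for any $\alpha'>\kappa$.
\item For $l=2$ and $\beta_1=\beta_2=\beta$ there is a solution with $|Rm|\ge c(\rho_1\rho_2)^{\kappa-1}$ near the origin on the ray $z_1=z_2>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The function $u=\rho_1^2+|z_1+z_2|^2$ has $\det H=1$, so it is a stationary solution. It has $H_{1\bar2}=z_1/(\beta\rho_1)$ and $|u_{\zeta_1\zeta_1\bar z_2}|=\kappa(1+\kappa)\rho_1^{\kappa-1}$.

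(2) Let $\phi=2\re(z_1\bar z_2)$, so that $\tr H(\phi)=0$. For $f\in C^\alpha(B_3)$, let $Gf$ solve $\tr H(Gf)=f$ with zero boundary values. By Theorem \ref{thm:GS} and the maximum principle, $G$ is bounded from $C^\alpha(B_3)$ to $C^{2+\alpha}(B_2)$. Let $\chi$ be a Lipschitz cutoff function that is supported in $B_2$ and equals $1$ on $B_1$. For small $\epsilon>0$ the map
$$f\mapsto-\chi\det H(\epsilon\phi+Gf)$$
is a contraction of a ball of radius $C\epsilon^2$ in $C^\alpha(B_3)$. Let $f$ be its fixed point, and put $w=Gf$ and $u=\psi+\epsilon\phi+w$. For $2\times2$ matrices $\det(I+K)=1+\tr K+\det K$, so $\det H(u)=1$ on $B_1$. By elliptic regularity $u$ is smooth off $D$. Thus it is a stationary solution, with $A$ and $\sup|u|$ bounded independently of $\epsilon$.

We have $H(w)=O(\epsilon^2)$. By Proposition \ref{prop:conormal} and interpolation, $V^\mu H(w)=O(\epsilon^{3/2})$ on $B_{1/2}$ for each $\mu$. Let $F(r)=r^2Rm_{1\bar21\bar2}$ at the point of the ray with $\rho_1=\rho_2=r$. The curvature formula gives
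$$F_1(r):=F(r)+\epsilon\kappa^2(1+\kappa)^2r^{2\kappa}=O(\epsilon^{3/2}),$$
uniformly in $r\le r_0$. By Theorem \ref{thm:local}, $F_1$ is the sum of a term $O(r^{18})$, uniform in $\epsilon$, and an element of a fixed finite dimensional space spanned by functions $r^\lambda(\log r)^k$.

By the equivalence of norms on this space, used on the interval $[s/2,s]$, the coefficient of $r^{2\kappa}$ in $F_1$ is at most $Cs^{-3}(\epsilon^{3/2}+s^{18})$ in modulus. For $s=\epsilon^{1/12}$ this is $O(\epsilon^{5/4})$. So for small $\epsilon$ the coefficient of $r^{2\kappa}$ in the expansion of $F$ is not zero. Hence $|F(r)|\ge cr^{2\kappa}$ for small $r$.
\end{proof}

\end{document}
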